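\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\bd{\partial}
\def\ovr{\overline}
\def\sm{\setminus}
\def\C{\mathbb C}
\def\E{{\mathcal E}_0}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cp{\operatorname{cap}}
\newcommand{\tr}[2]{#1^{[#2]}}

\begin{document}
\title[Boundary values on non-smooth domains]{Boundary values of plurisubharmonic functions on non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poletsky proved that plurisubharmonic functions in the $L^p$-classes, $p>1$, defined by Demailly's measures have strong boundary values when the domain is strongly pseudoconvex or is a polydisk. The Lelong--Jensen formula then extends to these functions.
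\par We prove this for all bounded pseudoconvex Lipschitz domains in $\C^2$ and, in every dimension, for all bounded convex domains and all bounded pseudoconvex domains with $C^1$ boundary. For the existence of boundary values the $L^p$ condition is weakened to the Nevanlinna condition.
\end{abstract}
\maketitle

\section{Introduction}
\par Let $D$ be a bounded hyperconvex domain in $\C^n$. The level sets of its pluricomplex Green function carry probability measures which converge to a measure $\mu$ on $\bd D$. For a plurisubharmonic function $u$ with bounded means over these level sets there are two basic questions:
\begin{enumerate}
\item Do the restrictions of $u$ to the level sets converge, in a strong sense, to a function $u^*$ on $\bd D$?
\item Does the Lelong--Jensen formula recover $u$ from $u^*$ and $dd^cu$?
\end{enumerate}

\par When $n=1$ the measure $\mu$ is the harmonic measure, and a slit disk shows that some condition on $\bd D$ is needed. C.~J.~Bishop \cite{Bi} characterized the domains on which every bounded harmonic function is the Poisson integral of a function on the Euclidean boundary.

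\par In several variables the measures were introduced by J.-P.~Demailly \cite{D}, who proved the formula for functions continuous on $\ovr D$. U.~Cegrell and B.~Kemppe \cite{CK} studied weak limits of bounded plurisubharmonic functions against such measures. E.~A.~Poletsky \cite{P} introduced strong limit values and showed that for the classes $PS^p$, $p>1$, a positive answer to the first question gives a positive answer to the second. He answered the first question for strongly pseudoconvex domains with $C^2$ boundary and for the polydisk \cite[Theorems 7.5 and 7.6]{P}.

\par Boundary values of holomorphic functions in the Hardy spaces of \cite{PS} were later studied in the plane by M.~A.~Alan and N.~G.~G\"o\u g\"u\c s \cite{AG} and on complex ellipsoids by S.~\c Sahin \cite{S}. Recently L.~Arosio, F.~Bracci and M.~Fiacchi \cite{ABF} computed Demailly's measures on convex domains of finite type. The proofs in \cite{P} and \cite{S} start from radial limits and use either a comparison of $\mu$ with the surface area or the symmetries of the domain. Neither is available on a general convex or Lipschitz domain.

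\par In this paper we show that every plurisubharmonic function whose positive part has bounded means has boundary values, provided that $D$ is a bounded pseudoconvex domain of one of the following kinds:
\begin{enumerate}
\item[(i)] a Lipschitz domain in $\C^2$;
\item[(ii)] a convex domain in $\C^n$;
\item[(iii)] a domain with $C^1$ boundary in $\C^n$, or a product of such domains;
\item[(iv)] a Lipschitz domain in $\C^n$, $n\ge3$, with local Lipschitz constants less than $\tan\frac{\pi}{2(n-1)}$.
\end{enumerate}
The Lelong--Jensen formula follows for all uniformly integrable functions, in particular for those in $PS^p$, $p>1$. These are cases of one local result, Theorem \ref{T:main}. We have not been able to treat plurisubharmonic functions on arbitrary Lipschitz domains when $n\ge3$. For bounded holomorphic functions, however, a continuous boundary suffices in all dimensions.

\par Section \ref{S:ma} collects the tools. In Section \ref{S:ld} we show that on every hyperconvex domain the joint distribution of $z$ and $u(z)$ has a limit, a Young measure. It remains to see that the limit lies on a graph. As in Bishop's work, this is a question about the mutual singularity of two measures on $\bd D$, here generated by the sets $\{u<a\}$ and $\{u>a\}$.

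\par Sections \ref{S:lip} and \ref{S:small} compare the Green function with the distance to a Lipschitz boundary, in the sense of measure. In Section \ref{S:bv} we use these estimates to replace the characteristic functions of $\{u<a\}$ and $\{u>a\}$ by plurisubharmonic functions, and we move the latter across the boundary by a translation.

\section{Monge--Amp\`ere measures}\label{S:ma}
\par We put $d^c=(\bd-\bar\bd)/(2\pi i)$ and $M(u)=(dd^cu)^n$, so that $M(\log|z|)$ is the unit mass at the origin. We write $\tr us=\max\{u,-s\}$ and abbreviate plurisubharmonic to psh. The distance to $\bd\Omega$ is $\delta_\Omega$, and $\delta=\delta_D$. The letters $c,C$ denote positive constants.

\par Let $\Omega$ be a bounded hyperconvex domain. The class $\E(\Omega)$ consists of bounded psh functions which tend to $0$ at $\bd\Omega$ and have finite Monge--Amp\`ere mass. It contains every negative psh majorant of its members. Let
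\[\cp(E,\Omega)=\sup\{M(v)(E):\ v\text{ is psh on }\Omega,\ -1\le v\le0\}.\]
If $E\Subset\Omega$ is an open set or a closed ball, its relative extremal function $h_E$ lies in $\E(\Omega)$ and equals $-1$ on $E$. The measure $M(h_E)$ is carried by $\ovr E$ and has mass $\cp(E,\Omega)$. For a ball $h_E$ is continuous. We use freely quasicontinuity, the continuity of $M$ along decreasing sequences, and the fact that Monge--Amp\`ere products are local on sets of the form $\{u>v\}$ (see \cite{BT1,BT2}).

\par We need four standard inequalities. If $u\in\E(\Omega)$, $v\le0$ is a bounded psh function and $\eta>0$, then the comparison principle gives (see \cite{K})
\begin{equation}\label{e:cap}
\eta^n\cp(\{u<v-\eta\},\Omega)\le M(u)(\{u<v\}).
\end{equation}
If $a,b\in\E(\Omega)$ and $T$ is a closed positive current of bidimension $(1,1)$, then $\int a\,dd^cb\wedge T=\int b\,dd^ca\wedge T$ by \cite[Theorem 3.2]{C}. For a locally bounded psh function $U$ put
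\[e_U(\varphi)=\int(-\varphi)\,dd^cU\wedge(dd^c\varphi)^{n-1}.\]
If $\varphi\le\psi_j$ belong to $\E(\Omega)$, repeated integration by parts yields
\begin{gather}
\int(-\psi_0)\,dd^cU\wedge dd^c\psi_1\wedge\dots\wedge dd^c\psi_{n-1}\le e_U(\varphi),\label{e:mon1}\\
\int(-v)M(\psi_0)\le\int(-v)M(\varphi),\qquad v\in\E(\Omega).\label{e:mon2}
\end{gather}
The last inequality also holds for $v\equiv-1$. Finally, for $a,b\in\E(\Omega)$
\begin{equation}\label{e:en}
\int(-a)M(a)-\int(-b)M(b)\le(n+1)\int(b-a)M(a),
\end{equation}
because the left side equals $\sum_{j=0}^n\int(b-a)(dd^ca)^j\wedge(dd^cb)^{n-j}$ and these terms increase with $j$.

\par If $\phi$ is a continuous negative psh exhaustion function and $s'\le s$, then
\begin{equation}\label{e:lev}
M(\tr\phi{s'})=dd^c\tr\phi{s'}\wedge(dd^c\tr\phi s)^{n-1}.
\end{equation}
Indeed, in the telescoping sum for $M(\tr\phi{s'})-M(\tr\phi s)$ only one term survives, since $dd^c\tr\phi{s'}=0$ where $\tr\phi{s'}\ne\tr\phi s$.

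\par Let $g_w$ be the pluricomplex Green function of $D$ with pole at $w$ and let $\mu_{w,s}=M(\tr{g_w}s)$, $s>0$. The following facts are proved in \cite{D}. The measure $\mu_{w,s}$ is a probability measure on $\{g_w=-s\}$, and it converges weak-$*$ to a measure $\mu_w$ on $\bd D$ as $s\to0$. For every psh function $u\not\equiv-\infty$ the means $\int u\,d\mu_{w,s}$ are finite and increase as $s\searrow0$. If $u(w)>-\infty$, then
\begin{equation}\label{e:lj}
\int u\,d\mu_{w,s}=u(w)+\int_D(\tr{g_w}s-g_w)\,dd^cu\wedge(dd^cg_w)^{n-1}.
\end{equation}
We fix $w_0\in D$ and write $g$, $\mu_s$, $\mu$ when $w=w_0$. For each $w$ the ratio $g_w/g$ lies between positive constants near $\bd D$, and $\mu_w=P(w,\cdot)\mu$.

\par By (\ref{e:lev}), for a locally bounded psh function $U$
\begin{equation}\label{e:tail}
e_U(\tr gs)=\lim_{s'\to0}\int U\,d\mu_{s'}-\int U\,d\mu_s.
\end{equation}
Since $\mu_s\le s^n\cp(\cdot,D)$, for open $E\Subset D$ we get from (\ref{e:cap})
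\begin{equation}\label{e:hE}
\mu_s(\{h_E<-\eta\})\le(s/\eta)^n\cp(E,D).
\end{equation}

\par The next lemma is a weighted form of the comparison principle.
\begin{Lemma}\label{L:Q}
Let $\varphi\le\psi$ belong to $\E(D)$. Let $F=U-U'\ge0$, where $U,U'$ are psh and $U$ is locally bounded. Then
\[\int FM(\psi)\le\int FM(\varphi)+n\,e_U(\varphi).\]
\end{Lemma}
\begin{proof}
We may assume that $\varphi<0$. Replacing $U'$ by $\max\{U',U-j\}$ and letting $j\to\infty$, we may also assume that $U'$ is locally bounded. For $\eta,\eta'>0$ put $a=(1+\eta)\varphi$ and $b=\max\{a,\psi-\eta'\}$. The function $b-a$ has compact support and $0\le b-a\le-a$. By (\ref{e:mon1})
\[\int F(M(b)-M(a))=\sum_{j=0}^{n-1}\int(b-a)\,dd^cF\wedge(dd^cb)^j\wedge(dd^ca)^{n-1-j}\le n\,e_U(a).\]
Now $M(b)=M(a)$ on $\{a>\psi-\eta'\}$ and $M(b)=M(\psi)$ on $\{a<\psi-\eta'\}$. Hence
\[\int_{\{a<\psi-\eta'\}}FM(\psi)\le\int FM(a)+n\,e_U(a).\]
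As $\eta'\searrow0$ the sets on the left increase to $D$. Then we let $\eta\to0$.
\end{proof}

\section{Limit distributions}\label{S:ld}
\par The {\it Nevanlinna class} $\N$ consists of psh functions $u\not\equiv-\infty$ on $D$ with $\sup_s\int u^+d\mu_s<\infty$. For such $u$ the integrals $\int|u|\,d\mu_s$, $s\le1$, are bounded. We call $u\in\N$ {\it uniformly integrable} if
\[\lim_{k\to\infty}\limsup_{s\to0}\int(|u|-k)^+d\mu_s=0.\]
The class $PS^p$ of \cite{P} is defined by the condition $\limsup_{s\to0}\int|u|^pd\mu_s<\infty$. It lies in $\N$ if $p\ge1$, and its members are uniformly integrable if $p>1$. By (\ref{e:tail}), $e_U(\tr gs)\to0$ as $s\to0$ whenever $U\in\N$ is bounded below.

\par Let $\A$ be the space of bounded functions $F=U-U'$ with non-negative $U,U'\in\N$. If $q$ is convex with Lipschitz constant $A$, then $q(F)+A(U+U')$ is psh. So $F^2\in\A$ and $\A$ is an algebra. It contains the restrictions of functions in $C^2(\C^n)$.

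\par By a {\it test function} we mean a function $\Theta\in C^2(\mathbb R)$ whose derivative has compact support. It is a difference of non-negative, convex, non-decreasing functions of at most linear growth. Therefore $\Theta(u)\in\A$ when $u\in\N$.

\begin{Theorem}\label{T:ld}
Let $D$ be a bounded hyperconvex domain, $u\in\N$ and $w\in D$.
\begin{enumerate}
\item The images of $\mu_{w,s}$ under the mapping $z\mapsto(z,u(z))$ converge weak-$*$ on $\ovr D\times[-\infty,\infty]$, as $s\to0$, to a measure $\omega_{u,w}$ on $\bd D\times\mathbb R$. Its projection to $\bd D$ is $\mu_w$, the second coordinate $y$ is integrable, and $\omega_{u,w}\le C\omega_{u,w_0}$.
\item If $u$ is uniformly integrable and $u(w)>-\infty$, then
\[u(w)=\int y\,d\omega_{u,w}+\int_Dg_w\,dd^cu\wedge(dd^cg_w)^{n-1}.\]
\end{enumerate}
\end{Theorem}
\begin{proof}
There is a constant $C$ such that $C\tr gs\le\tr{g_w}{Cs}$ for small $s$. By Lemma \ref{L:Q}
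\begin{equation}\label{e:pole}
\limsup_{s\to0}\int F\,d\mu_{w,s}\le C^n\limsup_{s\to0}\int F\,d\mu_s
\end{equation}
whenever $F=U-U'\ge0$, $U'$ is psh and $U\in\N$ is bounded below. Taking $F=u^+$ we see that $\N$, and hence $\A$, does not depend on the pole.

\par The means of psh functions are monotone, so $\lim_{s\to0}\int F\,d\mu_{w,s}$ exists for all $F\in\A$. Sums of products $\chi(z)\Theta(y)$, with $\chi\in C^2(\C^n)$ and $\Theta$ a test function, are dense in $C(\ovr D\times[-\infty,\infty])$. This gives the convergence, and (\ref{e:pole}) gives $\omega_{u,w}\le C^n\omega_{u,w_0}$. The function $y$ is integrable because the means of $|u|$ are bounded.

\par Now apply (\ref{e:pole}) to $\max\{u,k\}-k$ and to $\max\{u,-k\}-u$. We see that uniform integrability does not depend on the pole either. So $\int u\,d\mu_{w,s}\to\int y\,d\omega_{u,w}$, and (2) follows from (\ref{e:lj}).
\end{proof}

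\par We write $\omega_u=\omega_{u,w_0}$ and say that $u$ has {\it boundary values} $u^*$ if $\omega_u$ is carried by the graph of a Borel function $u^*$ on $\bd D$. In this case $u^*\in L^1(\mu)$ and the same graph carries every $\omega_{u,w}$.

\par If moreover $u\in PS^p$ and $1<q<p$, then $u\mu_s\to u^*\mu$ and $|u|^q\mu_s\to|u^*|^q\mu$ weak-$*$. By \cite[Theorem 3.6]{P} this implies that $u^*$ is the strong limit values of $u$ along every sequence $s_j\to0$. Thus $u$ has boundary values in the sense of \cite{P}.

\par {\bf Example:} Let $D$ be the unit disk with $[0,1)$ removed, $w_0=-1/2$ and $u=\arg z\in(0,2\pi)$. Over the slit $\omega_u$ is divided equally between $y=0$ and $y=2\pi$. So $u$ has no boundary values.

\par The following lemma carries information from a level set to the boundary. Its error term does not depend on $v$.
\begin{Lemma}\label{L:J}
Let $u\in\N$, let $B$ be a ball, let $\chi\in C_0^\infty(B)$ be non-negative and let $\Theta\ge0$ be a test function. There is a function $r(s)$, tending to $0$ as $s\to0$, such that
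\[\int\min\{\chi\Theta(y),1-v\}\,d\omega_u\le\int\min\{\chi\Theta(u),1-v\}\,d\mu_s+r(s)\]
for every $v\le1$ which is continuous on $\ovr D\cap B$ and psh on $D\cap B$. Here the minima are equal to $0$ outside $B$.
\end{Lemma}
\begin{proof}
Write $\chi\Theta(u)=U-U'$ with non-negative $U,U'\in\N$. The function $W=\max\{U',U+v-1\}$ equals $U'$ where $\chi=0$, so it extends to a psh function on $D$. We have $\min\{\chi\Theta(u),1-v\}=U-W$. When $s$ is replaced by $s'<s$, the mean of $W$ increases, while the mean of $U$ increases by at most $r(s)=e_U(\tr gs)$. Let $s'\to0$.
\end{proof}

\section{Lipschitz boundary points}\label{S:lip}
\par A point $\zeta\in\bd D$ is a {\it Lipschitz point of angle} $\theta_0\in(0,\pi/2)$ if, after a complex affine change of coordinates, $D$ coincides near $\zeta$ with
\[\{\re z_n<f(z',\im z_n)\},\qquad z'=(z_1,\dots,z_{n-1}),\]
where $f$ has Lipschitz constant at most $\tan\theta_0$. We work in these coordinates and fix $\theta\in(\theta_0,\pi/2)$.

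\par We begin by cutting a star-shaped piece out of $D$. Let $e=(0,\dots,0,1)$. Take a small $R>0$ and move the origin so that $\zeta=Re$. For $R'>R$ let $V$ be the interior of the convex hull of the ball $B(0,R'\cos\theta)$ and the point $R'e$. Put $G=D\cap V$.

\par The set $V$ lies in the cone with vertex $R'e$, axis $-e$ and half-angle $\pi/2-\theta$. Near $\zeta$ the domain $D$ contains the wider cone with vertex $\zeta$ and half-angle $\pi/2-\theta_0$. So $\ovr V\sm D$ shrinks to $\zeta$ as $R'\searrow R$. Also, $V$ contains the interior of the convex hull of $z$ and $B(0,|z|\cos\theta)$ for each $z\in\ovr V$. Hence, if $R'$ is close to $R$, there is $\ell>0$ such that $z+\xi\in G$ whenever $z\in\ovr G$, $0<|\xi|<\ell|z|$ and the angle between $\xi$ and $-z$ is less than $\pi/2-\theta$.

\par Consequently, $G$ is a star-shaped hyperconvex domain,
\begin{equation}\label{e:cone}
\delta_G(e^{-t}z)\ge ct\qquad(z\in G,\ 0<t\le1),
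\end{equation}
and $e^{-\tau}G\subset G$ for all $\tau$ in the sector $\Sigma=\{|\arg\tau|<\pi/2-\theta\}$. We call a function $\phi$ {\it monotone} if $\phi(e^{-\tau}z)\le\phi(z)$ for $\tau\in\Sigma$.

\par Fix $r_0$ with $B(0,3r_0)\subset G$ and let $h$ be the relative extremal function of $K=\ovr B(0,r_0)$ in $G$. It is monotone, because $h(e^{-\tau}z)$ is a negative psh function equal to $-1$ on $K$. Fix also a ball $B$ centered at $\zeta$ whose concentric triple lies in $V$. Then $\delta_G=\delta$ on $D\cap B$.

\begin{Lemma}\label{L:layer}
For small $t>0$ and $0<\sigma<1$ we have $M(\tr h\sigma)(G\sm e^{-t}G)\le Ct/\sigma$.
\end{Lemma}
\begin{proof}
Let $G'=e^{-t}G$, let $k$ be the relative extremal function of $K$ in $G'$, and let $m\le m'$ be the masses of $M(h)$ and $M(k)$. By the three spheres theorem $h\le-1+t$ on $e^tK$. So $m'=\cp(e^tK,G)\le(1-t)^{-n}m$ and $m'-m\le Ct$.

\par Put $\lambda=1-\frac1{2(n+1)}$ and $a=\max\{k,\lambda h\}$ on $G'$. Since $h\le k$, we have $k\le a\le\lambda k$. Near $K$ we have $a=\lambda h$. Let
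\[J=\int_{G'\sm K}(-a)M(a).\]
We apply (\ref{e:en}) to $a$ and $b=\lambda k$. The difference $b-a$ vanishes on $K$ and does not exceed $(1-\lambda)|a|$. Thus $\lambda^{n+1}m+J-\lambda^{n+1}m'\le J/2$, and $J\le Ct$.

\par Let $\beta=\lambda\sigma$. The measure $M(\tr a\beta)$ vanishes on $\{a<-\beta\}$ and equals $M(a)$ on $\{a>-\beta\}$. Denote by $x$ and $y$ its masses on the parts of $\{a=-\beta\}$ where $k<\lambda h$ and where $k\ge\lambda h$, respectively. Then
\begin{equation}\label{e:xy}
x+y=M(a)(\{a\le-\beta\})\le\lambda^nm+J/\beta.
\end{equation}
On the first part $-k\le\sigma$, on the second $-k=\lambda\sigma$, and everywhere $-k\le-a/\lambda$. Since $\tr a\beta\le\lambda\tr k\sigma$, by (\ref{e:mon2})
\[\lambda^n\sigma m'\le\int(-k)M(\tr a\beta)\le\sigma x+\lambda\sigma y+J/\lambda.\]
So $\lambda^nm\le x+\lambda y+J/\beta$. Together with (\ref{e:xy}) this gives $(1-\lambda)y\le2J/\beta$, and then $x\ge\lambda^nm-Ct/\sigma$.

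\par On the open set $\{k<\lambda h\}$ we have $\tr a\beta=\lambda\tr h\sigma$. Hence $x\le\lambda^nM(\tr h\sigma)(G')$. It remains to note that $M(\tr h\sigma)$ has total mass $m$.
\end{proof}

\par Now we return to $D$ and show that near $\zeta$ its Green function is, in measure, at most a multiple of $|h|$ and of $\delta$.
\begin{Theorem}\label{T:upper}
For every $\eta>0$ there is $\eps>0$ such that for all small $s$
\[\mu_s(G\cap B\cap\{h>-\eps s\})+\mu_s(D\cap B\cap\{\delta\le\eps s\})<\eta.\]
\end{Theorem}
\begin{proof}
Take $\chi\in C_0^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ on $B$. For $0<s<1$ consider on $G$ the objects
\[a=2\tr g1,\quad b=\tr gs+\frac h{2\eps}-\frac s2,\quad W=\max\{a,b\}-a,\quad T=(dd^c\tr g1)^{n-1}.\]
The function $W$ vanishes near $\bd D$, so $\int\chi\,dd^cW\wedge T=\int W\,dd^c\chi\wedge T$. By (\ref{e:lev}) and locality
\[dd^cW\wedge T\ge1_{\{b>a\}}\mu_s-2\cdot1_{\{b\ge a\}}\mu_1.\]
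The set $\{b>a\}$ contains $\{g=-s,\ h>-\eps s\}$. The set $\{b\ge a\}$ lies in $E_\eps=\{h\ge-4\eps\}$, and $W\le-2\tr g1$. Therefore
\[\mu_s(G\cap B\cap\{h>-\eps s\})\le2\mu_1(E_\eps)+C\int_{E_\eps}(-\tr g1)\,dd^c|z|^2\wedge T.\]
Both measures on the right are finite by (\ref{e:tail}), and $E_\eps$ decreases to the empty set as $\eps\to0$. So we can fix $\eps_1$ for which the left side is less than $\eta/4$ for all $s<1$.

\par For small $t$ the function $\beta(z)=\log t-\log\delta_G(e^{-t}z)$ is bounded and psh on $G$. By (\ref{e:cone}) there is $C_0>0$ such that $\beta\le C_0$ on $G$, $\beta\ge-C_0$ on $\{\delta_G\le t\}$, and $\beta\le C_0-\log N$ on $e^{-Nt}G$ if $N\ge1$ is fixed and $t$ is small. Take $\log N=4C_0$, $\sigma=\eps_1s$ and $v=\sigma(\beta-C_0)/(4C_0)$. Then $v\le0$, $v\ge-\sigma/2$ on $\{\delta_G\le t\}$ and $v\le-\sigma$ on $e^{-Nt}G$.

\par The set $E=\{h\le-\sigma,\ \delta_G\le t\}$ lies in $\{\tr h\sigma<v-\sigma/3\}$. By (\ref{e:cap}) and Lemma \ref{L:layer}
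\[\mu_s(E)\le s^n\cp(E,G)\le(3s/\sigma)^nM(\tr h\sigma)(G\sm e^{-Nt}G)\le C\eps_1^{-n-1}t/s.\]
With $t=\eps s$ and a sufficiently small $\eps<\eps_1$ this is less than $\eta/4$, and the theorem follows.
\end{proof}

\section{Sets where the Green function is small}\label{S:small}
\par The opposite estimate, $|g|\ge c\delta$, fails even at a convex corner. We need a substitute for it, and this is the only place where a further assumption is used. We call a Lipschitz point $\zeta$ of angle $\theta_0$ {\it admissible} if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $(n-1)\theta_0<\pi/2$;
\item[(b)] there are a hyperconvex domain $D'\subset D$ coinciding with $D$ near $\zeta$ and a function $\Phi\in\E(D')$ such that $\Phi\le-\delta$ near $\zeta$.
\end{enumerate}
For $n\le2$ condition (a) always holds.

\par For a real $C^1$ function $\phi$ let $H_\phi=2Z\phi$, where $Z=\sum z_j\bd/\bd z_j$. Then $\phi(e^\tau z)=\phi(z)+\re(\tau H_\phi(z))+o(\tau)$. So if $\phi$ is monotone, then $H_\phi$ takes values in the closed sector $\{|\arg H|\le\theta\}$.

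\par We regularize a psh function $\phi$ by
\[\phi_j(z)=\int\phi(z+Az)\vartheta_j(A)\,dA,\]
where $\vartheta_j$ is the usual radial approximate identity on the space of complex $n\times n$ matrices. The functions $\phi_j$ are psh, are smooth off the origin and decrease to $\phi$. This operation commutes with the mappings $z\mapsto e^\tau z$ and changes $\log|z|$ by a constant.

\par For $n=1$ the next lemma is the classical estimate for a holomorphic function with values in a sector. In general it reflects the observation of E.~Bedford and M.~Kalka \cite{BK} that the derivatives $\bd\psi/\bd z_j$ of a smooth maximal function are holomorphic along its Monge--Amp\`ere foliation. We use the theorem of B.~Guan \cite{G} and Z.~B\l ocki \cite{Bl}: the Green function of a $C^\infty$ strongly pseudoconvex domain is of class $C^{1,1}$ up to the boundary, away from the pole.

\begin{Lemma}\label{L:neg}
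Let $\Omega\ni0$ be a bounded $C^\infty$ strongly pseudoconvex domain with $e^{-\tau}\Omega\subset\Omega$ for $\tau\in\Sigma$. Let $\psi$ be its Green function with pole at $0$ and let $\mu_\psi=\lim_{\sigma\to0}M(\tr\psi\sigma)$. If $p>0$ and $p\theta<\pi/2$, then
\[\int_{\bd\Omega}|H_\psi|^{-p}d\mu_\psi\le\frac1{\cos p\theta}.\]
\end{Lemma}
\begin{proof}
First let $\phi$ be a smooth monotone psh function, $H=H_\phi$ and $\varpi=dd^c\phi$. Contracting the equality $\bd\phi\wedge\varpi^n=0$ with $Z$ we obtain
\[H\varpi^n=\frac{ni}\pi\,\bd\phi\wedge\bar\bd H\wedge\varpi^{n-1}.\]
Hence for a holomorphic function $\Gamma$
\begin{equation}\label{e:stokes}
d\Big(\frac1{\pi i}\Gamma(H)\,\bd\phi\wedge\varpi^{n-1}\Big)=\Big(\Gamma(H)+\frac1nH\Gamma'(H)\Big)\varpi^n.
\end{equation}
On a level set of $\phi$ the form in parentheses on the left equals $\Gamma(H)\,d^c\phi\wedge\varpi^{n-1}$. We take $\Gamma(H)=(H+\eta)^{-p}$, $\eta>0$. Then $\re\Gamma(H)\ge|H+\eta|^{-p}\cos p\theta$, and the coefficient of $\varpi^n$ in (\ref{e:stokes}) is at most $(1+p)\eta^{-p}$ in modulus.

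\par The function $\psi$ is monotone by its extremal property. For $0<\lambda<1$ let $\phi=\max\{\psi,\lambda\log|z|-N\}$, where $N$ is so large that $\phi=\psi$ on $\{\psi\ge-1\}$. Near the origin $\phi=\lambda\log|z|-N$.

\par Let $-\sigma\in(-1,0)$ be a regular value of all the regularizations $\phi_j$, and let $\nu_j$ be the measure $d^c\phi_j\wedge(dd^c\phi_j)^{n-1}$ on $\{\phi_j=-\sigma\}$. By Stokes' theorem the mass of $M(\phi_j)$ on $\{\phi_j<-\sigma\}\sm\{0\}$ is $\|\nu_j\|-\lambda^n$. So (\ref{e:stokes}) gives
\[\cos p\theta\int|H_{\phi_j}+\eta|^{-p}d\nu_j\le\lambda^n(\lambda+\eta)^{-p}+(1+p)\eta^{-p}(\|\nu_j\|-\lambda^n).\]
Near $\{\psi=-\sigma\}$ we have $M(\phi_j)\to0$ and $H_{\phi_j}\to H_\psi$ uniformly. In particular $\nu_j\to M(\tr\psi\sigma)$ and $\|\nu_j\|\to1$. Now let $j\to\infty$, $\lambda\to1$, $\sigma\to0$ and $\eta\to0$, in this order.
\end{proof}

\begin{Theorem}\label{T:lower}
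Let $\zeta$ be admissible and let $B$ be a sufficiently small ball centered at $\zeta$. For every $\eta\in(0,1)$ and every sufficiently large $L$ there is $\eps>0$ with the following property. For all small $t$ there is a psh function $\gamma$ on $\Omega_t=D\cap B\cap\{\delta>t\}$ such that $-1\le\gamma\le0$, $\gamma=-1$ where $g>-2\eps t$, and
\[\mu_{Lt}(\Omega_t\cap\{\gamma<-\eta\})\le\eta.\]
\end{Theorem}
\begin{proof}
Suppose that (b) holds, and let $E=\Omega_t\cap\{g>-2\eps t\}$ and $v=\tr g1/\sqrt\eps$. If $\eps\le1/16$, then $E\subset\{\Phi<v-t/2\}$. By (\ref{e:cap})
\[t^n\cp(E,D)\le t^n\cp(E,D')\le2^nM(\Phi)(\{\Phi<\tr g1/\sqrt\eps\}).\]
The right side does not depend on $t$ and tends to $0$ with $\eps$, because $M(\Phi)$ is finite and $g<0$. By (\ref{e:hE}) we can take $\gamma=h_E$.

\par Suppose now that (a) holds. In Section \ref{S:lip} we choose $\theta$ with $(n-1)\theta<\pi/2$. Then we choose $p\in(n-1,n)$ with $p\theta<\pi/2$ and put $q=n-p\in(0,1)$. The constants below do not depend on $t$ or $\eps$.

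\par {\it Step 1: a smooth subdomain.} For $z\in G$ let
\[d(z)=\sup\{r:\ e^\tau z\in G\text{ for all }|\tau|<r\}.\]
The set $\{(z,\tau)\in G\times\C:e^\tau z\in G\}$ is pseudoconvex, so $U=-\log d$ is psh on $G$. This function is monotone, and $|d(e^\tau z)-d(z)|\le|\tau|$. Also $d\ge c\delta_G$ and, by (\ref{e:cone}), $\min\{d,1\}\le C\delta_G$.

\par Put $\rho=U_j+|z|^2+\log t-C_1$, where $U_j$ is a regularization of $U$. If $C_1$ is a large constant and $j=j(t)$ is large, then $\rho\le-2$ on $\{\delta_G\ge t\}$, while $\delta_G\ge ct$ on $\Omega=\{\rho<0\}$ and $\Omega$ is relatively compact in the domain of $U_j$. The function $\rho$ is monotone and strictly psh, and $\re H_\rho\ge2|z|^2$. So $\Omega$ satisfies the assumptions of Lemma \ref{L:neg}. Moreover $|H_\rho|\le C/t$ on $\bd\Omega$.

\par Let $\psi$ be the Green function of $\Omega$ with pole at $0$. The ratio $\psi/\rho$ extends continuously to $\bd\Omega$. If $\kappa$ denotes its values there, then $H_\psi=\kappa H_\rho$ on $\bd\Omega$. Let $\mu_\rho=\lim_{\sigma\to0}M(\tr\rho\sigma)$. Demailly's comparison theorem \cite[Theorem 3.8]{D} says that for two exhaustion functions of finite mass whose ratio has boundary limits $\kappa$ one has $\mu_\psi=\kappa^n\mu_\rho$. Hence by Lemma \ref{L:neg}
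\begin{equation}\label{e:kappa}
\int_{\bd\Omega}\kappa^q\,d\mu_\rho\le\int_{\bd\Omega}|H_\rho|^p|H_\psi|^{-p}d\mu_\psi\le Ct^{-p}.
\end{equation}

\par {\it Step 2: the function $\gamma$.} Let $E=\{\delta_G>t,\ \psi>-\eps t\}$ and let $\gamma$ be the relative extremal function of $E$ in $\Omega$. Then $\gamma\ge\tr\rho1$. Put $\psi'=\max\{\psi,\eps t\tr\rho1\}$. For $0<\sigma<1$ we have $-\tr\rho1\le-\tr\rho\sigma/\sigma$. Integrating by parts twice and using (\ref{e:lev}) we get
\[\int(-\psi')M(\tr\rho1)\le\frac1\sigma\int(-\psi')M(\tr\rho\sigma).\]
On the support of $M(\tr\rho\sigma)$ we have $-\psi'/\sigma\le\min\{\psi/\rho,\eps t\}$. Letting $\sigma\to0$ and using (\ref{e:kappa}) we see that
\[\int(-\psi')M(\tr\rho1)\le\int_{\bd\Omega}\min\{\kappa,\eps t\}\,d\mu_\rho\le(\eps t)^{1-q}\int_{\bd\Omega}\kappa^qd\mu_\rho\le C\eps^{1-q}t^{1-n}.\]
The measure $M(\gamma)$ is carried by $\ovr E$, where $\tr\psi1=\psi'$. So by (\ref{e:mon2})
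\[\int(-\tr\psi1)M(\gamma)=\int(-\psi')M(\gamma)\le C\eps^{1-q}t^{1-n}.\]

\par Let $s=Lt$. The function $\max\{\gamma,\eta\tr gs/s\}$ belongs to $\E(\Omega)$ and equals $\eta\tr gs/s$ on the open set $\{\gamma<-\eta\}$. Using (\ref{e:mon2}) once more we obtain, for $0<\eps_2<1$,
\begin{equation}\label{e:gamma}
\mu_s(\{\gamma<-\eta,\ \psi\le-\eps_2s\})\le\Big(\frac s\eta\Big)^n\frac{C\eps^{1-q}t^{1-n}}{\eps_2s}=\frac{CL^{n-1}}{\eta^n\eps_2}\,\eps^{1-q}.
\end{equation}

\par {\it Step 3: comparison of $\psi$ with $h$ and $g$.} By (\ref{e:cone}) we have $e^{-t'}G\subset\Omega$ for $t'=Ct$, and $\psi\le-1$ on $K$. So $\psi(z)\le h(e^{t'}z)$ on $e^{-t'}G$.

\par If $d(z)\ge3t'$, then $\tau\mapsto-h(e^{t'-\tau}z)$ is a positive superharmonic function on the disk $|\tau|<2t'$. By monotonicity it is at least $-h(z)$ on $t'+\Sigma$, which occupies a fixed fraction of this disk. The mean value inequality gives $h(e^{t'}z)\le c\,h(z)$. Thus
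\[\psi\le c_2h\quad\text{on }\{\delta_G>C_2t\}\]
for some constants $c_2<1$ and $C_2$.

\par By Theorem \ref{T:upper} there is $\eps_1\in(0,1)$ such that, for small $s$, we have $h\le-\eps_1s$ and $\delta>\eps_1s$ on $D\cap B$ outside a set of $\mu_s$-measure $\eta/2$. If $L\ge C_2/\eps_1$, then $\psi\le-c_2\eps_1s$ at all these points. We put $\eps_2=c_2\eps_1$ and choose $\eps$ so that the right side of (\ref{e:gamma}) is less than $\eta/2$. Then $\mu_s(\Omega_t\cap\{\gamma<-\eta\})\le\eta$.

\par Finally, $\psi$ majorizes the Green function of $D$ with pole at $0$, so $\psi\ge C_3g$ near $\bd D$. Hence $\gamma=-1$ on $\Omega_t\cap\{g>-\eps t/C_3\}$, and the theorem holds with $\eps/(2C_3)$ in place of $\eps$.
\end{proof}

\section{Boundary values}\label{S:bv}
\par We can now prove the main theorem.
\begin{Theorem}\label{T:main}
Let $D$ be a bounded hyperconvex domain in $\C^n$ such that $\mu$-almost every point of $\bd D$ is admissible. Then every $u\in\N$ has boundary values $u^*\in L^1(\mu)$. If $u$ is uniformly integrable, in particular if $u\in PS^p$ for some $p>1$, then
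\begin{equation}\label{e:main}
u(w)=\int_{\bd D}u^*P(w,\cdot)\,d\mu+\int_Dg_w\,dd^cu\wedge(dd^cg_w)^{n-1}
\end{equation}
at every point $w\in D$ where $u(w)>-\infty$.
\end{Theorem}
\begin{proof}
By Theorem \ref{T:ld} we only have to show that $\omega=\omega_u$ is carried by a graph. Countably many balls of the following kind cover $\mu$-almost all of $\bd D$, so it suffices to work over one of them.

\par Let $\zeta$ be admissible, let $B$ be a ball for which Theorems \ref{T:upper} and \ref{T:lower} hold, and let $B'\Subset B$ be a concentric ball. Since $\bd D$ is Lipschitz near $\zeta$, we may assume that there are a unit vector $\nu$ and $\Lambda>0$ such that $B(z+\Lambda t\nu,3t)\subset D$ for $z\in\ovr D\cap B$ and small $t$.

\par Fix $a\in\mathbb R$ with $\omega(\{y=a\})=0$ and $\chi\in C_0^\infty(B')$ with $0\le\chi\le1$. Fix test functions $0\le\Theta_1\le1_{\{y<a\}}$ and $0\le\Theta_2\le1_{\{y>a\}}$, and let $\sigma_i$ be the projection of $\chi\Theta_i\,\omega$ to $\bd D$. We claim that $\sigma_1\perp\sigma_2$.

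\par The claim is enough. Letting $\chi$ and $\Theta_i$ increase, we deduce that for $\mu$-almost every point of $\bd D\cap B'$ the conditional measure of $\omega$ lies on one side of $a$. This holds for a countable dense set of numbers $a$, so almost all conditional measures are point masses.

\par Let $0<\eta<1$. Choose $L$ so large that Theorem \ref{T:lower} applies and that, by Theorem \ref{T:upper},
\begin{equation}\label{e:far}
\mu_{Lt}(D\cap B\cap\{\delta\le(\Lambda+2)t\})<\eta
\end{equation}
for small $t$. Let $\eps$, $\Omega_t$ and $\gamma$ be as in Theorem \ref{T:lower}, and put $s=Lt$.

\par {\it Step 1: the set where $u$ is close to $a$.} Since $\omega(\{y=a\})=0$, there are $b>0$ and a test function $\Theta\ge0$, equal to $1$ on $[a-b,a+b]$, such that
\[\int\Theta\,d\omega<\eta\Big(\frac{\eps\eta}{2L}\Big)^n.\]
Write $\Theta(u)=U-U'$ with non-negative $U,U'\in\N$, and let
\[E=\{|u-a|<b,\ g<-\eps t\}.\]
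If $v$ is psh on $D$ and $-1\le v\le0$, then $\max\{g,\eps t(v-1)/2\}$ majorizes $\tr g{\eps t}$ and equals $\eps t(v-1)/2$ on $\{g<-\eps t\}$. By Lemma \ref{L:Q}
\[(\eps t/2)^n\cp(E,D)\le\int\Theta(u)\,d\mu_{\eps t}+n\,e_U(\tr g{\eps t}).\]
The right side tends to $\int\Theta\,d\omega$ as $t\to0$. So $\cp(E,D)<\eta(\eta/s)^n$ for small $t$.

\par By quasicontinuity there is an open set $O_1\subset\{g<-\eps t\}$, of arbitrarily small capacity, such that the restriction of $u$ to $\{g<-\eps t\}\sm O_1$ is continuous. The set $O=E\cup O_1$ is open, and we may assume that $\cp(O,D)<\eta(\eta/s)^n$. By (\ref{e:hE}), $\mu_s(\{h_O<-\eta\})<\eta$.

\par {\it Step 2: two plurisubharmonic functions.} On $\Omega_t$ put
\[v=\max\{1+\gamma+h_O,0\},\qquad v_1=v\,1_{\{u<a\}},\qquad v_2=v\,1_{\{u>a\}}.\]
The function $v$ is psh, $0\le v\le1$, and $v\ge1-2\eta$ outside a set of $\mu_s$-measure at most $2\eta$. It vanishes on the open set $N=\Omega_t\cap(O\cup\{g>-2\eps t\})$.

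\par The restriction of $u$ to $\Omega_t\sm N$ is continuous and satisfies $|u-a|\ge b$. So every point of $\Omega_t$ has a neighborhood on which one of the functions $v_1,v_2$ equals $v$ and the other equals $0$. Therefore $v_1$ and $v_2$ are psh on $\Omega_t$, and $v_1+v_2\le1$.

\par {\it Step 3: translation.} For $z\in\ovr D\cap B'$ let $\bar v_i(z)$ be the mean of $v_i$ over the ball $B(z+\Lambda t\nu,t)\Subset\Omega_t$. These functions are continuous on $\ovr D\cap B'$ and psh on $D\cap B'$, and $\bar v_1+\bar v_2\le1$.

\par If $\delta(z)>(\Lambda+2)t$, then the ball $B(z,(\Lambda+1)t)$ lies in $\Omega_t$ and contains $B(z+\Lambda t\nu,t)$. Since $1-v_i$ is non-negative and superharmonic,
\[1-\bar v_i(z)\le(\Lambda+1)^{2n}(1-v_i(z)).\]
Moreover $v_i=v$ where $\Theta_i(u)>0$. Together with (\ref{e:far}) this gives
\[\int\min\{\chi\Theta_i(u),1-\bar v_i\}\,d\mu_s\le C\eta,\qquad C=3+2(\Lambda+1)^{2n}.\]
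The product of two numbers in $[0,1]$ does not exceed their minimum. So by Lemma \ref{L:J}, for small $t$,
\[\int(1-\bar v_i)\,d\sigma_i\le(C+1)\eta,\qquad i=1,2.\]
But $(1-\bar v_1)+(1-\bar v_2)\ge1$. Hence the measure $\min\{\sigma_1,\sigma_2\}$ has mass at most $2(C+1)\eta$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\par Formula (\ref{e:main}) does not extend to $PS^1$, as the Poisson kernel of the disk shows.

\begin{Corollary}\label{C:list}
The conclusions of Theorem \ref{T:main} hold for all the domains {\rm(i)--(iv)} listed in the introduction.
\end{Corollary}
\begin{proof}
Bounded pseudoconvex Lipschitz domains are hyperconvex \cite{D}. In the cases (i) and (iv) every boundary point satisfies (a). If $D$ is convex, then $-\delta$ extends to a convex function on $\C^n$, so it has finite mass on $D$. Thus (b) holds with $D'=D$ and $\Phi=-\delta$.

\par In the case (iii), near each boundary point $\zeta$ we have $D=\{\rho_1<0,\dots,\rho_m<0\}$, where $\rho_j\in C^1$ and the forms $\bd\rho_j(\zeta)$ are linearly independent over $\C$. Choose coordinates in which $\bd\rho_j/\bd z_n(\zeta)=1$ for all $j$. In a small neighborhood of $\zeta$ the domain is then $\{\re z_n<f(z',\im z_n)\}$, where $f$ is Lipschitz and its Lipschitz constant in $\im z_n$ is as small as we wish. A dilation of $z'$ makes the full Lipschitz constant small, so (a) holds.
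\end{proof}

\par The next corollary covers the Hardy spaces defined by the Green function for all $p>0$.
\begin{Corollary}
Let $D$ be as in Theorem \ref{T:main} and let $f$ be holomorphic on $D$ with $\sup_s\int\log^+|f|\,d\mu_s<\infty$. Then there is a Borel function $f^*:\bd D\to\C$ such that the images of $\mu_s$ under $z\mapsto(z,f(z))$ converge weak-$*$ to the image of $\mu$ under $\zeta\mapsto(\zeta,f^*(\zeta))$.
\end{Corollary}
\begin{proof}
We may assume that $f$ is not constant. The functions $\log|f|$, $\log|f-1|$ and $\log|f-i|$ belong to $\N$, so they have finite boundary values. A complex number is determined by its distances to $0$, $1$ and $i$. Hence all limit points of the images of $\mu_s$ are carried by one graph.
\end{proof}

\par For bounded pluriharmonic functions, and so for bounded holomorphic functions, much less is required of the boundary. The assumption below holds whenever $D$ is locally the subgraph of a continuous function.
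\begin{Theorem}
Let $D$ be a bounded hyperconvex domain. Suppose that $\mu$-almost every boundary point lies in a ball $B$ for which there is a vector $\nu$ with $(\ovr D\cap B)+t\nu\subset D$ for all small $t>0$. Then every bounded pluriharmonic function $u$ on $D$ has boundary values.
\end{Theorem}
\begin{proof}
We may assume that $0\le u\le1$. By weak compactness and Mazur's lemma there are convex combinations $v_j$ of the functions $u(\cdot+t\nu)$, $0<t<1/j$, which converge $\mu$-almost everywhere on $\bd D\cap B$ to a function $\phi$. They converge to $u$ in $D\cap B$.

\par Apply Lemma \ref{L:J} to $v_j$, with $N\chi$ in place of $\chi$. Letting $j\to\infty$, then $s\to0$ and then $N\to\infty$, we get
\[\int_{\{\chi\Theta>0\}}(1-\phi)\,d\omega_u\le\int_{\{\chi\Theta>0\}}(1-y)\,d\omega_u.\]
Every product of an open cube $Q\Subset B$ and a bounded open interval has the form $\{\chi\Theta>0\}$. Therefore $y\le\phi$ holds $\omega_u$-almost everywhere over $B$. The same argument applied to $1-u$ and $1-v_j$ gives $y\ge\phi$.
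\end{proof}

\par We do not know whether Theorem \ref{T:main} holds for every bounded pseudoconvex Lipschitz domain when $n\ge3$. Conditions (a) and (b) enter only through Theorem \ref{T:lower}, so it would suffice to prove that theorem at an arbitrary Lipschitz point.

\end{document}
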